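\documentclass[11pt]{article}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[a4paper,margin=2.5cm]{geometry}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}

\begin{document}
\title{\textbf{Exact packing numbers for triples}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $D(n,k,3)$ be the largest number of $k$-subsets of an $n$-set that cover no triple twice. We determine $D(n,k,3)$ exactly when $k$ exceeds an absolute constant and $n$ is large in terms of $k$, apart from five explicit families of parameters. This gives a formula valid for all large $n$ for almost every $k$, including every large $k\equiv1,2,5\pmod 6$. In three of the five families we leave at most two possible values, and in the other two at most five.

\medskip
{\footnotesize\noindent\textbf{Key words:} Triple packing, Johnson bound, Leave, Triangle decomposition.

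\noindent\textbf{Subject classification:} 05B40, 05C70.}
\end{abstract}

\section{Introduction}

For $n\ge k\ge t$, a \emph{$t$-packing} is a family of $k$-subsets (blocks) of an $n$-set such that no $t$-subset lies in two blocks. The \emph{packing number} $D(n,k,t)$ is the largest size of such a family. Johnson \cite{johnson} showed that
\[
D(n,k,t)\le J(n,k,t):=\left\lfloor\frac nk\left\lfloor\frac{n-1}{k-1}\cdots\left\lfloor\frac{n-t+1}{k-t+1}\right\rfloor\right\rfloor\right\rfloor .
\]
R\"odl \cite{rodl} proved that this is asymptotically sharp. Keevash \cite{keevash} proved equality for large $n$ under the divisibility conditions for a design. For large $n$, Caro and Yuster \cite{caro} found $D(n,k,2)$ exactly. The determination of $D(n,4,3)$ was completed by Bao and Ji \cite{bao}.

The closest work to ours is that of Javadi, Poorhadi and Fallah \cite{jpf}. They proved that $D(n,k,3)=J(n,k,3)$ for large $n\not\equiv2\pmod{k-2}$. We therefore assume from now on that $k-2$ divides $n-2$. Define
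\[
p=\frac{(n-1)(n-2)}{k-2}\bmod(k-1),\qquad
R=\left\lfloor\frac{(n-1)(n-2)}{(k-1)(k-2)}\right\rfloor-\begin{cases}0&p=0,\\1&p\ge1,\end{cases}
\]
and let $q=nR\bmod k$. Write $D=D(n,k,3)$. The number $\lfloor nR/k\rfloor$ is an upper bound for $D$. It equals $J=J(n,k,3)$ if $p=0$, and is denoted by $J'$ if $p\ge1$. We call $(p,\ k\bmod6)$ the \emph{type} of $(n,k)$.

For large $n$, it is shown in \cite{jpf} that $J-O(k)\le D\le J-3$ if $p=0\ne q$. If $p\ge1$, the bounds there are $J'-O(k^{3+o(1)})\le D\le J'$, except for two classes of $(p,k)$ modulo $6$ in which the error is linear in $n$. For type $(2,0)$ a linear loss is shown to be unavoidable.

We replace these estimates by exact values. Call the five types
\[
(1,4),\quad(2,3),\quad(4,4),\quad(8,0),\quad(2,0)
\]
\emph{singular}. Here the first entry is $p$ itself, and not its residue modulo $6$.

\begin{thm}\label{thm:main}
There is an absolute constant $k_0$ such that the following holds whenever $k\ge k_0$, $n\ge n_0(k)$ and $n\equiv2\pmod{k-2}$.
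\begin{itemize}
\item[\rm(i)] If $p=0$, then
\[
D=\begin{cases}J&q=0,\\ J-3&1\le q\le k-2,\\ J-4&q=k-1.\end{cases}
\]
\item[\rm(ii)] If $p\ge1$ and the type is not singular, then
\[
D=\begin{cases}J'-1&q=1\text{ and the type is }(2,5),\ (4,1)\text{ or }(6,1),\\
J'-1&q=2\text{ and the type is }(2,5),\\
J'&\text{otherwise.}\end{cases}
\]
\end{itemize}
\end{thm}

\begin{cor}\label{cor:density}
Theorem~\ref{thm:main} and \cite{jpf} give $D(n,k,3)$ for all large $n$, for every $k$ outside a set of density zero. This includes every $k\ge k_0$ with $k\equiv1,2,5\pmod6$.
\end{cor}

For the singular types we prove the following. Part (iii) shows that they involve a new modulus.

\begin{thm}\label{thm:sing}
Let $k,n$ be as in Theorem~\ref{thm:main}.
\begin{itemize}
\item[\rm(i)] For type $(2,0)$ we have $\lfloor x-\frac13\rfloor\le D\le\lfloor x\rfloor$, where $x=\frac nk\big(R-\frac1{k+1}\big)$.
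\item[\rm(ii)] For types $(4,4)$ and $(8,0)$ we have $D\ge J'-1$, and $D=J'$ if $q\ge k/2+3$. For types $(1,4)$ and $(2,3)$ we have $D\ge J'-4$.
\item[\rm(iii)] Let $q=0$. For types $(1,4)$, $(2,3)$, $(4,4)$, $(8,0)$, we have $D=J'$ if and only if $n$ is divisible by $k+2$, $k+3$, $k+8$, $k+12$, respectively.
\end{itemize}
\end{thm}

Following \cite{jpf}, we use Keevash's theorem to pass from a packing to its uncovered triples. The constructions in \cite{jpf} for $n\equiv2\pmod{k-2}$ are disjoint unions of regular systems. To reach the optimum we build irregular ones, using a triangle decomposition lemma that allows multiplicities linear in the number of vertices.

Section~\ref{sec:tools} contains this lemma and the reduction. Section~\ref{sec:zero} treats $p=0$ and Section~\ref{sec:pos} treats $p\ge1$. Section~\ref{sec:conc} lists what remains open.

\section{Preliminaries}\label{sec:tools}

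Unless stated otherwise, $k$ is sufficiently large. From now on, asymptotic notation refers to $k\to\infty$ and is uniform in the other parameters.

\subsection{Distinct decompositions}

A multigraph is \emph{$K_3$-divisible} if its degrees are even and its number of edges is a multiple of $3$. A \emph{distinct $K_3$-decomposition} partitions its edges into triangles with distinct vertex sets.

Let $G$ be a graph on $N$ vertices and $\cR$ a set of triples of vertices. Call $(G,\cR)$ \emph{$(\varepsilon,\alpha,\rho)$-typical} if the following holds for every set $U$ of at most $8$ vertices and every set $A$ of at most $6$ pairs in $U$. There are $(\alpha^{|U|}\rho^{|A|}\pm\varepsilon)N$ common neighbours $v$ of $U$ such that $xyv\in\cR$ for all $xy\in A$. Call $G$ \emph{$(\varepsilon,\alpha)$-typical} if this holds for $A=\emptyset$.

\begin{thm}[Glock, K\"uhn, Lo and Osthus \cite{gklo}]\label{thm:gklo}
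There is $\varepsilon>0$ such that the following holds for large $N$ and all $\alpha,\rho\in[\frac13,1]$. If $(G,\cR)$ is $(\varepsilon,\alpha,\rho)$-typical and $G$ is $K_3$-divisible, then $G$ decomposes into triangles from $\cR$.
\end{thm}

This is a special case of the main complex decomposition theorem of \cite{gklo} (Theorem~3.8 in arXiv:1706.01800). Take the complex of sets whose pairs lie in $G$ and whose triples lie in $\cR$. The definition of a supercomplex involves the following counts:
\begin{itemize}
\item the $3$-sets and $5$-sets on an edge, and the common neighbours of a pair;
\item in the common link of at most two vertices, the vertices, and the $2$-sets and $3$-sets on a vertex;
\item the vertices in the common link of at most four edges.
\end{itemize}
Typicality gives each count by adding one vertex at a time. So the complex is a $(2\varepsilon,\xi,3,2)$-supercomplex for an absolute $\xi>0$.

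The next lemma is a robust form, for large orders, of Dehon's theorem on simple triple systems \cite{dehon}. Decomposing repeatedly while deleting used triples is an idea from \cite{gklo}, and the greedy step resembles \cite[Lemma~4]{jpf}.

\begin{lem}\label{lem:tri}
There is $\delta>0$ such that the following holds for large $N$. Let $H$ be a $(\delta,\alpha)$-typical graph on $N$ vertices with $\frac34\le\alpha\le1$, and let $\mu$ be an integer with $1\le\mu\le\frac23\alpha^2N$. Let $M$ be a $K_3$-divisible multigraph supported on $H$ whose multiplicities $f$ satisfy
\begin{itemize}
\item[\rm(a)] $f(xy)=0$ or $|f(xy)-\mu|\le\delta N$, for every pair $xy$;
\item[\rm(b)] $\sum_{y\in N_H(x)}|f(xy)-\mu|\le\delta\mu N$, for every vertex $x$.
\end{itemize}
Then $M$ has a distinct $K_3$-decomposition.
\end{lem}

\begin{proof}
Choose $\delta\ll\gamma\ll\varepsilon$. We first reduce the multiplicities. If $\mu\le\gamma N$, put $\mu'=\mu$, $f'=f$, $\rho=1$, and let $\cR$ contain all triples.

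Otherwise put $\mu'=\lfloor\gamma N\rfloor$ and select each triple independently with probability $1-\rho=(\mu-\mu')/(\alpha^2N)\le\frac23$. Let $\cR$ consist of the unselected triples. Remove from $M$ the selected triangles whose three pairs have $f>0$, and call the new multiplicities $f'$. By (b), each vertex lies in at most $\delta N$ edges of $H$ with $f=0$. So by Hoeffding's inequality we may assume that $f'=\mu'\pm5\delta N$ wherever $f>0$, and that $(H,\cR)$ is $(2\delta,\alpha,\rho)$-typical. In both cases
\[
0\le f'\le2\gamma N,\qquad\sum_{y\in N_H(x)}|f'(xy)-\mu'|\le\gamma\mu'N .
\]

Next we split the remaining edges into layers $M_1,\dots,M_{\mu'}$. Independently for each pair $xy$, give every layer $\lfloor f'(xy)/\mu'\rfloor$ copies, and give the other copies to distinct random layers. The multiplicity $f_i(xy)$ in $M_i$ satisfies $\mathbb E|f_i(xy)-1|=|f'(xy)-\mu'|/\mu'$. By Hoeffding's inequality we may assume $\sum_{y\in N_H(x)}|f_i(xy)-1|\le2\gamma N$ for all $i$ and $x$.

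The support of $M_i$ has minimum degree above $0.7N$. It therefore contains a Hamilton path, and a $4$-cycle and a $5$-cycle edge-disjoint from the path. For $i=1,\dots,\mu'-1$ in turn, make $M_i$ $K_3$-divisible by moving a suitable subgraph of the path, and at most one of the cycles, to $M_{i+1}$. The last layer is then divisible too, and the sums above are at most $3\gamma N$.

Finally we decompose the layers in turn, deleting from $\cR$ every triple used. Write the current layer as its support $G$ together with surplus edges. For each surplus edge $xy$, choose $v$ such that $xyv\in\cR$, the edges $xv,yv$ are still in $G$, and $v$ has been chosen fewer than $\sqrt\gamma N$ times in this layer. Use the triangle $xyv$ and delete $xv,yv$ from $G$.

Throughout, $H-G$ has maximum degree at most $3\sqrt\gamma N$, and each pair lies in at most $2\gamma N$ used triples. Hence $(G,\cR)$ stays $(25\sqrt\gamma,\alpha,\rho)$-typical. At most $2\sqrt\gamma N$ vertices have been chosen too often, so a choice of $v$ always exists. When no surplus edge is left, Theorem~\ref{thm:gklo} decomposes $G$.
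\end{proof}

When $H$ is not mentioned, we apply the lemma with $H=K_N$ and $\alpha=1$.

\subsection{Packings and their leaves}

Call a $3$-graph $L$ \emph{balanced} if each pair $xy$ lies in $(k-2)m(xy)$ triples for an integer $m(xy)$. Two vertices are \emph{adjacent} if they share a triple, and $N(x)$, $N[x]$ denote open and closed neighbourhoods. Put $d(x)=\sum_ym(xy)$. Counting the triples on $wx$ gives the following.
\begin{itemize}
\item[$(*)$] If $m(wx)=j\ge1$, then $w$ has more than $j(k-2)$ neighbours and $d(w)\ge j(k-1)$. If $d(w)=j(k-1)$, then every other neighbour $y$ of $w$ has $m(wy)=1$ and $wxy\in L$.
\end{itemize}
Let $\kappa=2$ if $k\equiv2\pmod3$, and $\kappa=6$ otherwise. The sum $\sum_xd(x)$ is even and $L$ has $\frac{k-2}6\sum_xd(x)$ triples, so $\kappa\mid\sum_xd(x)$.

A \emph{$p$-leave} is a balanced $3$-graph with $d(x)\equiv p\pmod{k-1}$ for all $x$. Put $d_0=0$ if $p=0$, and $d_0=k+p-1$ otherwise. By $(*)$ we have $d(x)=d_0+(k-1)e(x)$ for an integer $e(x)\ge0$. We call $e(x)$ the \emph{excess} of $x$, and $E=\sum_xe(x)$ the excess of $L$. The next lemma restates \cite[Lemma~6]{jpf}.

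\begin{lem}\label{lem:leave}
If $D\ge\xi\ge0$ for an integer $\xi$, then there is a $p$-leave of order $n$ and excess $nR-k\xi$. Conversely, if $n\ge n_0(k)$ and there is such a leave with all $m(xy)\le2$, then $D\ge\xi$.
\end{lem}

\begin{proof}
We have $(n-1)(n-2)/(k-2)=d_0+(k-1)R$. So the uncovered triples of a packing form a $p$-leave in which $R-e(x)$ is the number of blocks through $x$.

Conversely, the complement of the given leave has $\xi\binom k3$ triples and degrees $(R-e(x))\binom{k-1}2$. Its codegrees are multiples of $k-2$ and are at least $n-2k$. For large $n$, a $3$-graph with these properties decomposes into copies of $K_k^{(3)}$ \cite{keevash,gklo}.
\end{proof}

Thus we seek the least excess $E\equiv q\pmod k$ of a $p$-leave of order $n$. If it is $q+jk$, then $D=\lfloor nR/k\rfloor-j$, provided it is attained with $m\le2$. All our constructions have $m\le2$.

Since $\kappa$ divides both $k(k-1)$ and $n(n-1)(n-2)/(k-2)$, we have
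\begin{equation}\label{eq:div}
\kappa\mid nd_0+(k-1)E\qquad\text{whenever }E\equiv q\pmod k.
\end{equation}
Writing $n=2+a(k-2)$ gives
\begin{equation}\label{eq:p}
k-1\mid a^2-a+p .
\end{equation}
Hence $p$ is even if $k$ is odd, and $p\not\equiv2\pmod3$ if $k\equiv1\pmod3$. Type $(1,0)$ does not occur, because $a^2-a+1$ has no divisor congruent to $5$ modulo $6$.

\begin{proof}[Proof of Corollary~\ref{cor:density}]
A singular type needs $k\equiv0,3,4\pmod6$. By \eqref{eq:p}, it also needs one of $-3,-7,-15,-31$ to be a square modulo $k-1$. For each of these numbers, the primes modulo which it is a non-residue have divergent reciprocal sum. The integers with no such prime factor have density zero.
\end{proof}

\section{The case $(n-1)(n-2)\equiv0\pmod{(k-1)(k-2)}$}\label{sec:zero}

Here $p=0$, and the empty leave settles $q=0$. We begin with the upper bound. The first assertion below is due to \cite{jpf}, and our argument for the second also gives a short proof of it.

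\begin{thm}\label{thm:upper0}
Let $k\ge4$, and let $L$ be a $0$-leave whose excess $E$ is not a multiple of $k$. Then $E>3k$, and $E\ne4k-1$.
\end{thm}

\begin{proof}
Let $S$, $V$, $Z$ be the sets of vertices with excess $1$, $2$, and at least $3$. By $(*)$, if $x\in S$ then $|N[x]|=k$ and $L$ contains all triples of $N[x]$ through $x$. Adjacent vertices of $S$ thus have the same closed neighbourhood. So $S$ splits into classes $S_j$ with closed neighbourhoods $K_j$, where $K_j\cap S=S_j$. If $|V\cup Z|\le2$, then $L$ is an edge-disjoint union of complete $3$-graphs on the sets $K_j$, and $k\mid E$. Hence $|V\cup Z|\ge3$.

We claim that for $x\in S\cup V$ and $y\ne x$,
\begin{equation}\label{eq:pair}
k\big(e(x)+e(y)-m(xy)\big)\le E+\eta,
\end{equation}
where $\eta=1$ if $x\in V$, $m(xy)=0$ and $Z\neq\emptyset$, and $\eta=0$ otherwise. For $w\ne x,y$ consider the inequality
\[
m(wx)+m(wy)\le e(w)+\mathbf 1_{wxy\in L}.
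\]
By $(*)$ it holds if a term on the left equals $0$ or $e(w)$. Otherwise both terms are less than $e(w)$, so it holds if $m(wx)=1$. There remains at most one $w$, which has $m(wx)=2=e(x)$ and $w\in Z$. For this $w$ the inequality fails by at most $1$, and by $(*)$ it holds if $m(xy)>0$. Summing over $w$ gives \eqref{eq:pair}.

Suppose now that $E\le4k-1$. We show that $Z=\emptyset$. Let $z\in Z$. By \eqref{eq:pair}, every $x\in S\cup V$ forces $e(z)=3$ and $m(xz)=e(x)$. There are three possibilities.
\begin{itemize}
\item If $V\ne\emptyset$, then $Z=\{z\}$ by $(*)$. So $3(k-1)=d(z)=E-3$, contrary to $k\nmid E$.
\item If $S=V=\emptyset$, then there are at most $E/3<2k-2$ non-isolated vertices. So $m\le1$ and $d(z)<2k-2$, a contradiction.
\item If $V=\emptyset\ne S$, then $|Z|\le k-1$, as $Z\subseteq N(x)$ for $x\in S$. Also \eqref{eq:pair} gives $E>3k$. So this case need only be excluded for $E=4k-1$. Then $|S|=E-3|Z|\ge k+2$, and all pairs in $Z$ have $m\ge2$. Thus $d(z)\ge|S|+2|Z|-2=4k-3-|Z|>3k-3$, a contradiction.
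\end{itemize}
We may therefore assume $Z=\emptyset$. By $(*)$, the pairs with $m=2$ form a matching in $V$, and the two vertices of such a pair have the same closed neighbourhood. Since $|V|\ge3$, some pair in $V$ has $m\le1$, and \eqref{eq:pair} gives $E>3k$.

Suppose that $E=4k-1$. By \eqref{eq:pair}, any two vertices of $V$ are adjacent. Write $|V|=2k-1-u$, so that $|S|=2u+1$. A vertex of $V$ has $u-1$ neighbours in $S$ if it is matched, and $u$ otherwise. Let $s_1\ge s_2\ge\cdots$ be the class sizes. Counting adjacent pairs between $S$ and $V$ gives $\sum s_j(k-s_j)\le u|V|$, that is,
\begin{equation}\label{eq:squares}
\sum s_j^2\ge u(u+1)+k .
\end{equation}
In particular $u\ge1$. A single class would be too large to have a neighbour in $V$, forcing $u=1$ and $k=s_1=3$. So there are at least two classes.

Suppose $s_1+s_2\ge u+2$. Then $K_1\cap K_2=\emptyset$, and exactly $s_1+s_2-u-1\ge1$ vertices of $V$ lie outside $K_1\cup K_2$. Each has at most $2u+1-s_1-s_2$ neighbours in $S$. Hence $s_1+s_2=u+2$, there is just one such vertex, and it is matched. Its partner is a second such vertex, a contradiction.

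Thus $s_2\le s_1\le u+1-s_2$, and
\[
\sum s_j^2\le s_1^2+s_2(2u+1-s_1)\le(u+1)^2-s_2(u+2-2s_2)\le u(u+1)+\frac{u+1}2 .
\]
This contradicts \eqref{eq:squares}, since $u\le2k-2$.
\end{proof}

The following constructions complete the proof of Theorem~\ref{thm:main}(i), by \eqref{eq:div} and Lemma~\ref{lem:leave}, after adding isolated vertices.

\begin{thm}\label{thm:lower0}
Let $1\le q\le k-1$ and $\kappa\mid(k-1)q$. There is a $0$-leave of excess $3k+q$ if $q\le k-2$, and one of excess $5k-1$ if $q=k-1$.
\end{thm}

\begin{proof}
In each case we prescribe $m$, choose some triples, and apply Lemma~\ref{lem:tri} to what remains of the multigraph with multiplicities $(k-2)m$. This multigraph is $K_3$-divisible because $\kappa\mid(k-1)E$, and so is the remainder.

\medskip\noindent\textbf{Case 1.} $q\ge k-2$. If $q=k-2$, decompose $(k-2)K_{2k-1}$, taking $\mu=k-2$.

If $q=k-1$, then $k$ is odd. Put $N=(5k-1)/2$. Let $H$ be the circulant graph on $\mathbb Z_N$ given by a random set of $k-1$ differences from $\{1,\dots,\lfloor(N-1)/2\rfloor\}$. A set $U$ of at most $8$ vertices has $((4/5)^{|U|}+o(1))N$ common neighbours in expectation. Replacing one difference changes this number by $O(1)$. By the bounded differences inequality, we may take $H$ to be $(\delta,\frac45)$-typical. Since $k-2\le\frac23(\frac45)^2N$, the lemma decomposes $(k-2)H$.

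In both constructions all vertices have excess $2$.

\medskip\noindent\textbf{Case 2.} $q=1$. Again $k$ is odd. Split a set $V$ of size $k+1$ into groups of size $2$, and call all but two of the groups \emph{heavy}. Add two new vertices for each heavy group and one for each other group. For each new vertex $x$, take all triples $xyy'$ with $y,y'\in V$ outside the group of $x$. Also take all triples of $V$ containing a heavy group.

A heavy group now lies in $2k-4$ triples, any other group in $k-2$, and any other pair of $V$ in $k-3$. Cover these last pairs once more using the lemma with $\mu=1$. The vertices of $V$ have excess $2$ and the $k-1$ new vertices have excess $1$, so $E=3k+1$.

\medskip\noindent\textbf{Case 3.} $2\le q\le k-3$. Put $\ell=k-2-q$, so that $\ell(k-1)$ is even. Let $u$ be the least positive integer with $u(u-1)\ge\ell(k-1)$. Then $\sqrt k\le u\le k-2$. Define
\[
c=k-u,\qquad r=u-\ell,\qquad s=u+r,\qquad 2t=u(u-1)-\ell(k-1)=r(k-1)-uc .
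\]
By minimality $0\le t<u-1$. Hence
\[
2\le r\le q,\qquad\frac{uc}{k-1}\le r<\frac{uc}{k-1}+2 .
\]
Take disjoint sets $V$ and $S$ with $|V|=k-1+c$ and $|S|=s$. We shall split $S$ into classes $S_j$ of sizes $s_j$, and choose sets $C_j\subseteq V$, so that
\begin{equation}\label{eq:inc}
|C_j|=c-1+s_j,\qquad\sum_{j:\,y\in C_j}s_j=r\quad\text{for all }y\in V.
\end{equation}
Given these, take for each $j$ all triples of the $k$-set $S_j\cup(V\setminus C_j)$ that meet $S_j$. Every vertex of $V$ then has $u$ neighbours in $S$. Put $w(yy')=\sum_{j:\,y,y'\in C_j}s_j$. A pair $yy'$ of $V$ lies in $s-2r+w(yy')$ triples, so it needs
\[
f(yy')=q-w(yy')\ge q-r\ge0
\]
more to reach $k-2$. A distinct decomposition of $f$ gives $d=k-1$ on $S$ and $d=2k-2$ on $V$. The excess is then $s+2|V|=3k+q$, as required.

We first choose \emph{special} classes with $\sum\binom{s_j}2=t$. We use Gauss's theorem that every nonnegative integer is a sum of three triangular numbers. Fix $\theta\ll\delta$.

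If $c>\theta k$, take three special classes, with arbitrary sets $C_j$ of the required sizes. Their total size is at most $3\sqrt{2u}+3\le\theta u\le r$.

If $c\le\theta k$, take $\lfloor t/\binom r2\rfloor$ classes of size $r$ and three of size at most $r$. Here $c\le1.1r$ and $r\le c+1$. We claim that $t(c+r-1)/\binom r2\le0.7k$. For $r\ge7$ this follows from $t<k$. For $r\le6$ we have $r\in\{c,c+1\}$ and $2t=(r-c)(k-1)+c(c-1)$, so the quantity is at most $2k/(c+1)+O(1)$, where $c\ge2$. Thus the special sets $C_j$ have total size at most $0.8k$, and we choose them disjoint.

Either way, the special classes have total size at most $u$ and contribute at most $r$ to each sum in \eqref{eq:inc}. Make the other $s'\ge r$ vertices of $S$ singleton classes. Each $y\in V$ must lie in some number $r_y\in[0,s']$ of their sets $C_j$. Since $r|V|=cs+2t$, we have $\sum_yr_y=cs'$. Take any $0$--$1$ matrix with $s'$ columns and row sums $r_y$. While the column sums are unequal, move a $1$ within a row from a column with sum above $c$ to one with sum below $c$. This ends with all column sums equal to $c$, and gives \eqref{eq:inc}.

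It remains to check the hypotheses of Lemma~\ref{lem:tri}, with $N=|V|$.

If $c\le\theta k$, take $\mu=q=c+r-2$. We have $w\le r\le2\theta k$ and $\sum_{y'}w(yy')\le r(c+r)\le3\theta kq$, which suffices.

If $u\le\theta k$, take $\mu=k-2$. Then $|f-\mu|\le u$ and $N\ge(2-\theta)k-1$, which suffices.

Otherwise $\theta k<c<(1-\theta)k$, and we choose the matrix more carefully. Start with independent uniformly random rows having the given sums. Here $r_y/s'=c/(k+c)+o(1)$ is bounded away from $0$ and $1$. So with high probability:
\begin{itemize}
\item all column sums are $c\pm k^{2/3}$;
\item any two rows share $r^2/s+o(k)$ ones;
\item every ordered pair of columns has $\Omega(k)$ rows with entries $(1,0)$.
\end{itemize}
Balancing takes $O(k^{5/3})$ moves and changes each column at most $k^{2/3}$ times. We can therefore make every move in a row used fewer than $k^{5/6}$ times before. Then $w=r^2/s+o(k)$, and $f=2kc/(k+c)+o(k)$ on all pairs. Take $\mu=\lfloor2kc/(k+c)\rfloor$, which lies between $\theta k$ and $(k+c)/2$.
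\end{proof}

\section{The case $(n-1)(n-2)\not\equiv0\pmod{(k-1)(k-2)}$}\label{sec:pos}

Now $1\le p\le k-2$. A \emph{piece} is a $3$-graph whose vertices are divided into \emph{inner vertices} and \emph{ports}, such that each inner vertex has $k+p-1$ neighbours and shares exactly $k-2$ triples with each of them. We write its order as $k+p+r$. Let $h$ be the number of adjacent pairs containing an inner vertex, and let $c(zw)$ be the number of triples of the piece on two ports $z,w$. Counting pairs gives
\begin{equation}\label{eq:three}
(k-2)h+\sum_{\{z,w\}}c(zw)\equiv0\pmod3 .
\end{equation}

\subsection{Upper bounds}

As in \cite{jpf}, call a vertex of a $p$-leave \emph{good} if its excess is zero, and \emph{bad} otherwise. By $(*)$, all pairs at a good vertex have $m\le1$. So if $C$ is a component of the adjacency graph on the good vertices, the triples meeting $C$ form a piece with inner set $C$ and bad ports. Call this piece \emph{large} if some vertex of $C$ has at least $k/2$ good neighbours.

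In this subsection, $F$ is the graph of non-adjacent pairs of the piece that meet $C$, and $F(x)$ is the neighbourhood of $x$ in $F$. Thus $|F(x)|=r$ for $x\in C$, and a port $z$ has $\nu(z)=|C|-|F(z)|$ inner neighbours.

\begin{lem}\label{lem:struct}
Let $p\le8$. A large piece has $0\le r\le p$, and $|F(z)|\le p$ for each port $z$. If it has exactly two ports $z,w$ and $|F(z)|=p$, then $c(zw)>0$. If moreover $r=1$, then $c(zw)=|C|-|F(z)|-|F(w)|$.
\end{lem}

\begin{proof}
If $y$ is good and $y'$ is adjacent to $y$, then $|N[y]\setminus N[y']|\le p$. Choose $x\in C$ such that $A=N[x]\cap C$ has size at least $k/2$. A vertex reached from $x$ by at most three steps, each starting in $C$, has all but $3p$ vertices of $N[x]$ in its closed neighbourhood. In particular it has a neighbour in $A$. Hence all of $C$ is within two such steps of $x$, and the whole piece is within three.

The piece has $r$ vertices outside $N[x]$, and each vertex of $A$ is adjacent to at most $p$ of them. So $r(|A|-3p)\le p|A|$, which gives $r\le p$.

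For a port $z$ we now have $|F(z)|\le4p$. So all but $O(1)$ vertices $y\in C$ are adjacent to $z$ and satisfy $F(y)\cap F(z)=\emptyset$. For such $y$, the $k-2$ triples on $yz$ take their third vertices from a set of size $k-2+p-|F(z)|$. Thus $|F(z)|\le p$. If equality holds, all these triples are present, including $yzw$ whenever $y\notin F(w)$. If $r=1$, then $F(z)$ and $F(w)$ are disjoint, and this applies to every $y\in C$ outside them.
\end{proof}

A large piece with one port $z$ is balanced. Writing $\nu(z)=k-1+a$, we have $a=p+r-|F(z)|$. Therefore
\begin{equation}\label{eq:one}
r\le a\le2p,\qquad a=p\ \text{ if }r=0,\qquad\kappa\mid(k+p+r)(k+p-1)-p+a .
\end{equation}
In particular $a\ge1$, and $a$ is even if $k$ is odd.

\begin{thm}\label{thm:gaps}
For types $(2,5)$, $(4,1)$ and $(6,1)$, no $p$-leave has excess $1$. For type $(2,5)$, none has excess $2$.
\end{thm}

\begin{proof}
All pieces of such a leave are large. Suppose that there is just one bad vertex $z$. It is the port of $e(z)+1\ge2$ pieces, whose values of $a$ are positive, even and sum to $p$. This is impossible for $p=2$. For type $(6,1)$ it is impossible because \eqref{eq:one} gives $6\mid a$. For type $(4,1)$ we get $a=2$. Then \eqref{eq:one} gives $3\mid r$, so $r=0$ and $a=4$, a contradiction.

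There remains type $(2,5)$ with two bad vertices $z,w$ of excess $1$. As $d(z)=2k$ and $m(zw)\le2$, the vertex $z$ is a port of exactly two pieces. We claim that $\nu(z)\ge k$ in both. This is clear for a piece with one port. With two ports, $\nu(z)=k+r-|F(z)|$ is less than $k$ only if $r=1$ and $|F(z)|=2$. Then $|F(w)|$ is even, by the degree sum of $F$. Lemma~\ref{lem:struct} gives $c(zw)\in\{k-1,k-3\}$, contrary to \eqref{eq:three}.

So $\nu(z)=k$ in both pieces and $m(zw)=0$. The link of $z$ in either piece is then $(k-2)$-regular on $k$ vertices, which is impossible for odd $k$.
\end{proof}

\begin{thm}\label{thm:slope}
For type $(2,0)$, every $p$-leave of order $n$ and excess $E$ satisfies $n\le(k+1)E$.
\end{thm}

\begin{proof}
Consider a large piece with $b\le2$ ports. Let $\sigma$ be the sum of their $F$-degrees, and put $c=c(zw)$ if $b=2$ and $c=0$ otherwise. Then $2|F|=r(k+2+r-b)+\sigma$, and \eqref{eq:three} reads
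\[
\binom{k+2+r}2-\binom b2-|F|+c\equiv0\pmod3 .
\]
Trying $r=0,1,2$ shows that $b\ne0$. It also shows that $b=1$ forces $r=2$ and $\sigma=0$, so that $\nu(z)=|C|=k+3$.

Let $b=2$ and $r=1$. Then either $\sigma=1$ and $c\equiv2\pmod3$, or $\sigma=3$ and $3\mid c$. The latter is impossible, as Lemma~\ref{lem:struct} gives $c=k-2$. Using that lemma also for $r=2$, we find that every port $z$ of a large two-port piece satisfies
\begin{equation}\label{eq:two}
\nu(z)\ge k,\qquad|C|\le k+2,\qquad|C|=k\ \text{ if }\nu(z)=k\text{ and }c=0 .
\end{equation}

Give each good vertex a unit of charge. A large piece shares its charge equally among its ports. Any other good vertex shares its charge equally among its more than $k/2$ bad neighbours. It suffices to show that a bad vertex $z$ receives at most $(k+1)e(z)-1$.

Let $z$ be the port of $j$ large one-port pieces, and put $i=e(z)-j$. The part of $d(z)$ outside these pieces is
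\[
d'=k+1+(k-1)i-4j .
\]
As in $(*)$, either $d'=0$ or $d'\ge k-1$. This forces $i\ge1$: if $i<0$ then $d'<0$, and if $i=0$ then $d'$ is odd and at most $k-3$.

We must show that the charge $\chi$ from all other sources is at most $(k+1)i-1-2j$. A large two-port piece sends at most $(k+2)/2$ and accounts for at least $k$ of $d'$. The remaining sources send at most $0.4$ per unit of $d'$. So for $i\ge2$,
\[
\chi\le\frac{k+2}{2k}\,d'\le\frac{(i+1)(k+2)}2-2j\le(k+1)i-1-2j .
\]
For $i=1$ we have $d'=2k-4j$, and we need $\chi\le d'/2$. This is clear if $z$ lies in no large two-port piece. If it lies in two, then $\nu(z)=k$ in both and $z$ has no other neighbour. So $\chi=k=d'/2$ by \eqref{eq:two}.

Suppose that $z$ lies in exactly one, with inner set $C$ and second port $w$. If $d'$ counts a neighbour outside $C\cup\{w\}$, then $d'\ge\nu(z)+k-1$. Hence $d'=2k$ and $\chi\le(k+2)/2+0.4k\le k$. Otherwise $\chi=|C|/2$ and $d'=\nu(z)+m(zw)$. As $d'$ is even, either $d'\ge k+2$, or $\nu(z)=d'=k$ and $c=0$. In both cases $|C|\le d'$ by \eqref{eq:two}.
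\end{proof}

\subsection{Construction of pieces}

We now start from a graph $F$ on $k+p+r$ vertices, in which ports may also be joined. Let $G$ be its complement. An edge $xy$ of $G$ lies in exactly
\begin{equation}\label{eq:count}
k-2+p+r-|F(x)\cup F(y)|
\end{equation}
triangles of $G$.

\begin{lem}\label{lem:complete}
Let $0\le r<p$ and $r\le10$. Let $V(F)$ be the disjoint union of $U$ and $Z$, where $|Z|\le5$. Suppose that $F$ has maximum degree at most $p$, and degree $r$ on $U$. Let $\cT$ be a set of triangles of $G$, each meeting both $U$ and $Z$, such that
\begin{itemize}
\item[\rm(1)] each edge of $G$ between $U$ and $Z$ lies in $k-2$ members of $\cT$;
\item[\rm(2)] each edge of $G[U]$ lies in at most $p-r$ triangles of $G$ that meet $Z$ and are not in $\cT$;
\item[\rm(3)] \eqref{eq:three} holds, with $h$ counting the edges of $G$ that meet $U$, and $c$ computed in $\cT$.
\end{itemize}
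Then $\cT$ extends by triangles of $G[U]$ to a piece with inner set $U$.
\end{lem}

\begin{proof}
Add all triangles of $G[U]$ to $\cT$. By \eqref{eq:count}, an edge $xy$ of $G[U]$ then lies in $k-2+f(xy)$ triples, where
\[
f(xy)=p-r+|F(x)\cap F(y)|-\omega(xy)\ge0
\]
and $\omega(xy)$ is the number in (2). Put $f=0$ on $F[U]$. The multigraph $f$ is $K_3$-divisible, by (3) and because $(k-2)(k+p-1)$ is even.

Take $\mu=p-r\le\frac23|U|$. On $G[U]$ we have $|f-\mu|\le15$. By (1) and \eqref{eq:count},
\[
\sum_y|f(xy)-\mu|\le r\mu+rp+5(p+r)=O(\mu).
\]
So Lemma~\ref{lem:tri} gives a distinct decomposition of $f$. Delete its triangles.
\end{proof}

Put $g=\kappa/\gcd(\kappa,k+p-1)$. The order of a piece without ports is a multiple of $g$. Let $r_0\ge0$ be least with $g\mid k+p+r_0$. The restrictions following \eqref{eq:p} leave the possibilities
\[
(g,r_0)=(1,0),\ (2,0),\ (3,0),\ (6,0),\ (3,1),\ (6,4).
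\]
In the first four, $g\mid p$. The last two arise when $(k,p)\equiv(0,2)$ or $(1,1)\pmod3$, with $k+p$ odd and even respectively. It follows that $r_0+g>p$ exactly for the singular types, and $r_0>p$ exactly for type $(2,0)$.

\begin{lem}\label{lem:closed}
If $r\in\{r_0,r_0+g\}$ and $r\le p$, then there is a piece of order $N=k+p+r$ without ports.
\end{lem}

\begin{proof}
Since $N(k+p-1)$ is even, there is an $r$-regular graph $F$ of order $N$. If $r<p$, apply Lemma~\ref{lem:complete} with $Z=\emptyset$.

Let $r=p$, so that $p\in\{1,2,3,4,6,10\}$. By \eqref{eq:count}, it suffices to find a $p$-regular graph $F$ and distinct triples that cover each non-edge $xy$ exactly $|F(x)\cap F(y)|$ times, and cover no edge. We then take all other triangles of $G$. This property is preserved by disjoint unions, and $K_{p+1}$ has it.

For $p=1$, $k$ is even. For $p=2$, we have $g=2$ and $k\equiv2\pmod3$. In both cases $p+1\mid N$, and copies of $K_{p+1}$ suffice.

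For $p=3$, $N$ is even. Use copies of $K_4$ and of the Petersen graph, whose triples are its ten neighbourhoods.

For $p=4$, use the circulant on $\mathbb Z_N$ with differences $1,4$, and the translates of $\{0,2,5\}$ and $\{0,3,8\}$.

For $p=6$ and $p=10$, use copies of $K_{p+1}$ together with the Cartesian products $K_3\square K_3\square K_3$ and $K_3\square K_3\square K_3\square K_5$, respectively. Their orders are coprime to $p+1$. In each product, decompose the complement of every neighbourhood into triangles. That complement is $K_{2,2,2}$ or $K_{2,2,2,4}$. It is decomposed by joining each vertex of the last part to one factor in a $1$-factorization of the rest. Each triangle determines its central vertex by coordinatewise majority, so the triangles are distinct.
\end{proof}

We use four further kinds of pieces.

\paragraph{The pieces $P_b(a,r)$.} These have $b\le3$ pairwise non-adjacent ports, each with $d=k-1+a$. Suppose that $r\le a<p$, $r\le10$, and
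\begin{equation}\label{eq:twin}
\kappa\mid(k+p+r)(k+p-1)-b(p-a).
\end{equation}
Put $y=p+r+1-a-b$, and suppose that $y=0$ or $b\le r$. Finally, suppose that either $a=r$ and $a(k-1+a)$ is even, or $a>r$, $k-1+a$ is even and $b\le p-r$.

Let $U=X\cup Y$ with $|X|=k-1+a$ and $|Y|=y$. On $X$ take an $r$-regular graph and an edge-disjoint $(k-2)$-regular graph $\Lambda$, using a $1$-factorization if $a>r$. Let $F$ consist of the first graph, all pairs inside $Z$, all pairs between $Z$ and $Y$, and an $(r-b)$-regular graph on $Y$ if $y>0$. The parity condition for this last graph follows from \eqref{eq:twin}. Give every port the link $\Lambda$ and apply Lemma~\ref{lem:complete}. Every $P_b(a,r)$ named below meets these conditions, by direct substitution.

\paragraph{The pieces $Q(a,a')$.} We need $Q(2,2)$, $Q(2,4)$ and $Q(2,6)$ for types $(5,0)$, $(6,1)$ and $(10,3)$, respectively. Let $r=1$ and $Z=\{z,w\}$. Let $F$ consist of the edge $zw$, of $p-a$ pendant edges at $z$ and $p-a'$ at $w$, and of a perfect matching on the other vertices.

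Order the $k-1+a$ neighbours of $z$ in $G$ cyclically, so that the $F$-edges among them join consecutive vertices. The link of $z$ consists of the pairs at cyclic distance greater than $a/2$. Treat $w$ in the same way. In each of the three cases the degree sum of $G$ is a multiple of $6$, so Lemma~\ref{lem:complete} applies. The ports have $d=k-1+a$ and $d=k-1+a'$.

\paragraph{Full pieces.} Suppose that all ports have $F$-degree $p$, and that $F(x)\cap F(z)=\emptyset$ for each edge $xz$ of $G$ between $U$ and $Z$. Let $\cT$ contain all triangles of $G$ meeting both $U$ and $Z$. Conditions (1) and (2) hold by \eqref{eq:count}, so only (3) needs checking.

\paragraph{The piece $\Omega$.} Let $p=r=2$, and let $F$ be the cycle on $\mathbb Z_{k+3}$ together with an isolated port $z$. Take all triangles of $G$ except those of the form $\{z,v-1,v+1\}$. By \eqref{eq:count}, this is a piece with $d(z)=k+3$.

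\subsection{Lower bounds}

We glue pieces by identifying ports. If $l$ ports with $d=k-1+a_i$ are identified and $\sum a_i=p$, the new vertex has excess $l-1$. Any vertex of a piece without ports may serve as a port with $a=p$. To \emph{cap} a port is to identify it with a vertex of a new piece of order $k+p+r_0$ without ports. A \emph{ring} consists of $E\ge2$ two-port pieces, glued cyclically so that every joint has excess $1$.

\begin{proof}[Proof of Theorem~\ref{thm:main}(ii)]
The upper bounds follow from Lemma~\ref{lem:leave} and Theorem~\ref{thm:gaps}. Let $E=q+k$ in the four exceptional cases, and $E=q$ otherwise.

It suffices to find a $p$-leave of excess $E$ whose order $n'$ is bounded in terms of $k$. Indeed, $\kappa\mid n'd_0+(k-1)E$, so \eqref{eq:div} gives $g\mid n-n'$. Lemma~\ref{lem:closed} provides pieces without ports whose orders are consecutive multiples of $g$. Disjoint copies of them fill the other $n-n'$ vertices.

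By \eqref{eq:div}, $q$ is even if $k$ is even and $p$ is odd. Likewise $3\mid q$ if $3\mid k$ and $p\equiv1\pmod3$. Let $e_0\in\{1,2,3,6\}$ be the divisor of $q$ forced by these two rules. Taking disjoint copies, it is enough to construct a leave of excess $e_0$.

In most cases we identify the ports of $e_0+1$ pieces $P_1(a,r)$. The table lists the pairs $(a,r)$. Exponents denote repetition, and the residues of $k$ and $p$ are modulo $6$.
\[
\begin{array}{ccc|l||ccc|l}
k&p&p\ge&(a,r)&k&p&p\ge&(a,r)\\\hline
0&0&6&(1,1),(p-1,5)&2&\text{odd}&3&(1,1)^2,(p-2,1)\\
0&1&7&(1,1)^6,(p-6,1)&3&0&6&(2,2),(p-2,1)\\
0&2&8&(3,3),(p-3,1)&3&2&8&(2,1),(p-2,3)\\
0&3&3&(1,1)^2,(p-2,1)&3&4&16&(4,1)^3,(p-12,1)\\
0&4&4&(1,1)^3,(p-3,1)&4&0&6&(3,1),(p-3,1)\\
0&5&11&(3,3)^2,(p-6,1)&4&1&7&(1,1)^2,(p-2,3)\\
1&0&12&(6,1),(p-6,1)&4&3&9&(3,1)^2,(p-6,1)\\
1&4&10&(4,1),(p-4,2)&4&4&10&(1,1),(p-1,5)\\
2&\text{even}&2&(1,1),(p-1,1)&5&\text{even}&4&(2,1),(p-2,1)
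\end{array}
\]
In every entry $1\le r\le a<p$, the number $k-1+a$ is even, and \eqref{eq:twin} holds. Eight non-singular types remain.

\medskip\noindent\textbf{Types $(1,2)$ and $(5,0)$.} Here $e_0=2$. For the first, cap both ports of $P_2(0,0)$. For the second, glue $P_2(3,2)$ to $Q(2,2)$ along both ports.

\medskip\noindent\textbf{Type $(3,4)$.} Here $e_0=2$. We take two full pieces with ports $z,w$, which are the vertices of $F$-degree $3$. In the first, $r=2$ and $F$ is the disjoint union of $K_{2,3}$ and a $k$-cycle. Then $c(zw)=k$ and $h\equiv1\pmod3$. In the second, $r=1$ and $F$ is the disjoint union of two copies of $K_{1,3}$ and a matching. Then $c(zw)=k-4$ and $3\mid h$. So (3) holds for both. Gluing along both ports gives $m(zw)=2$ and $d(z)=d(w)=k+(k-1)+2$. The excess is $2$.

\medskip\noindent\textbf{Types $(4,3)$ and $(10,3)$.} Here $e_0=3$. For the first, glue two copies of $P_3(2,0)$ along all ports. For the second, attach two copies of $P_1(4,1)$ to the first port of $Q(2,6)$, and one to the second.

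\medskip\noindent\textbf{Types $(4,1)$ and $(6,1)$.} Rings of copies of $P_2(2,2)$ and of $Q(2,4)$, respectively, give every excess $E\ge2$.

\medskip\noindent\textbf{Type $(2,5)$.} We construct excesses $3$, $4$ and $5$, and hence every $E\ge3$. For $3$, cap the ports of $P_3(0,0)$. For $4$, take the full piece with $r=0$ in which $F$ is a $4$-cycle on four ports. Condition (3) says that $3\mid(k-2)\big(\binom{k+2}2-4\big)$, which holds. This piece is balanced and its ports have $d=k-1$. Cap them.

For $5$, let $r=0$, let $F$ be empty, and let $Z=\mathbb Z_5$. Choose $U'\subseteq U$ of size $7$ or $k-10$. Choose five Hamilton cycles $\Gamma_i$ on $U'$, for $i\in\mathbb Z_5$, using each pair at most twice. Let $\cT$ consist of the triples
\[
\{i,i+1,x\}\ \ (x\in U),\qquad\{i,i+2,x\}\ \ (x\in U'),\qquad\{i,x,y\}\ \ (x,y\in U,\ xy\notin\Gamma_i).
\]
Conditions (1) and (2) hold, and so does (3), because $3\mid k-3+|U'|$. Glue the pieces for the two sizes of $U'$ along $Z$, and add the five triples $\{i,i+1,i+2\}$. Then $m(i,i+1)=2$, $m(i,i+2)=1$ and $d(i)=2k$. The excess is $5$.
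\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sing}]
(i) The upper bound follows from Theorem~\ref{thm:slope}. Define the \emph{defect} of a leave of order $n'$ and excess $E'$ to be $(k+1)E'-n'$. We use three leaves:
\begin{itemize}
\item a ring of copies of $P_2(1,0)$, of defect $0$;
\item two copies of $P_3(1,1)$ glued along all ports, of defect $k$;
\item $3k/2-1$ copies of $\Omega$ with a common port, of excess $3k/2+4$ and defect $2k+6$.
\end{itemize}
Let $E\equiv q\pmod k$ be least with $\Delta=(k+1)E-n\ge k^2/3$. By \eqref{eq:div} we have $6\mid\Delta$. Since $k/6$ and $k/3+1$ are coprime, $\Delta$ is a nonnegative integer combination of $k$ and $2k+6$. Take the corresponding leaves, whose total excess is bounded in terms of $k$. Add a ring to bring the excess to $E$. The order is then $n$, and $D\ge(nR-E)/k\ge\lfloor x-\frac13\rfloor$.

\medskip
(iii) The four stated numbers are the values of $N_0=k+p+r_0$. In a leave of excess $0$, all pieces are large and have no ports. By Lemma~\ref{lem:struct} and $r_0+g>p$, they all have order $N_0$. Conversely, Lemma~\ref{lem:closed} provides such a piece.

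\medskip
(ii) It suffices to find a leave with the required excess $E\equiv q\pmod k$, whose order is bounded in terms of $k$ and congruent to $n$ modulo $N_0$. Congruences below are modulo $N_0$. In each case the integer $i$ exists by \eqref{eq:div}.

\medskip\noindent\textbf{Type $(4,4)$.} Let $E\ge k/2+3$, and write $n\equiv-3E-6i$ with $0\le i\le(k+2)/6$. Four copies of $P_1(1,1)$ with a common port have excess $3$ and order $\equiv-15$. Take $i$ such leaves and a ring of $E-3i\ge2$ copies of $P_2(2,2)$. The ring has order $\equiv-3(E-3i)$.

\medskip\noindent\textbf{Type $(8,0)$.} Let $E\ge k/2+3$, and write $n\equiv-5E+6i$ with $0\le i\le k/6+1$. The leave in the table has excess $1$ and order $\equiv-5$. Gluing $P_2(5,4)$ to $P_2(3,2)$ along both ports gives excess $2$ and order $\equiv-4$. Take $E-2i$ copies of the first and $i$ of the second.

\medskip\noindent\textbf{Type $(1,4)$.} Let $E=q+4k$, and write $n\equiv-3E/2+3i$ with $0\le i<k/3$. Capping $P_2(0,0)$ gives a leave of excess $2$ and order $\equiv-3$.

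Next take the full piece with $r=0$ in which $F$ is a perfect matching on four ports. Here $h\equiv1\pmod3$, and $c=k-3$ on a $4$-cycle, so (3) holds. Place three copies on the three induced $4$-cycles of $K_{2,2,2}$. Add four triangles decomposing $K_{2,2,2}$, and cap its six vertices. This gives a leave of excess $12$ and order $\equiv-15$. Take $E/2-6i$ copies of the first leave and $i$ of the second.

\medskip\noindent\textbf{Type $(2,3)$.} Let $E=q+3k$, and write $n\equiv-2E+3i$ with $0\le i\le k/3$. The leave of excess $4$ built for type $(2,5)$ exists here too, and has order $\equiv-5$. Take $i$ copies of it.

For $0\le j\le(k-1)/2$, glue $j$ copies of $\Omega$ and $k-2j$ pieces of order $k+3$ without ports at one vertex. This gives excess $E'=k+1-j$ and order $\equiv-2E'$. Disjoint unions of these leaves realise every excess at least $k+3$, and in particular $E-4i$.
\end{proof}

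\section{Concluding remarks}\label{sec:conc}

The bound $D\le J-4$ for $p=0$ and $q=k-1$ holds for every $k\ge4$ whenever $J\ge3$. This case occurs for infinitely many $k$. For example, let $j$ be a positive multiple of $4$, put $k=1+j(j-1)(j-2)/2$, and take $n\equiv2\pmod{(k-1)(k-2)}$ with $n\equiv j\pmod k$.

For large $k$, our results contain both conjectures from the last section of \cite{jpf}. The first asks for $D\ge J'-O(k^c)$ when $p\ge1$ and $p\ne2$. The second asks for pieces without ports, which Lemma~\ref{lem:closed} supplies.

Two gaps separate Theorem~\ref{thm:main} from a formula for all $k$ and all large $n$. First, we have not computed $k_0$. Both Lemma~\ref{lem:tri} and Lemma~\ref{lem:struct} need $k$ to be large, and the list of exceptions may differ for small $k$. Second, we have not found the exact value for every $n$ of singular type. This requires knowing precisely which orders occur for a leave of given excess.

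\end{document}
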